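\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}

\begin{document}
\title[Indestructibility of remarkable cardinals]{A short proof of the indestructibility theorem for remarkable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Gitman proved that a remarkable cardinal $\kappa$ can be made indestructible by all ${<}\kappa$-closed ${\leq}\kappa$-distributive forcing, even when this forcing is preceded by $\Add(\kappa,\theta)$. We give a short proof of their theorem directly from the definition of remarkability. It needs no Laver function, no second characterization of remarkable cardinals, and no surgery.
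\end{abstract}
\maketitle

\section{Introduction}

L\'evy and Solovay showed that small forcing cannot destroy a measurable cardinal~\cite{LS}, and Laver showed that, after a suitable preparation, no ${<}\kappa$-directed closed forcing can destroy a supercompact cardinal $\kappa$~\cite{Laver}. For a strong cardinal $\kappa$, a preparation of Gitik and Shelah handles all ${\leq}\kappa$-closed forcing~\cite{GitikShelah}, and Woodin's method of surgery (see~\cite{Cummings}) handles the posets $\Add(\kappa,\theta)$.\footnote{Conditions in $\Add(\kappa,\theta)$ are the partial functions from $\kappa\times\theta$ to $2$ of size less than $\kappa$. A poset is \emph{${<}\kappa$-closed} if its descending sequences of length less than $\kappa$ have lower bounds, and \emph{${\leq}\kappa$-distributive} if any $\kappa$ many of its dense open subsets have dense intersection.} Cheng and Gitman obtained both kinds of indestructibility for remarkable cardinals. The purpose of this article is to give a simpler proof of their result.

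\begin{main}[Cheng and Gitman~\cite{CG}]
Let $\kappa$ be remarkable. In some forcing extension, $\kappa$ is remarkable and stays remarkable after forcing with
\begin{enumerate}
\item any ${<}\kappa$-closed ${\leq}\kappa$-distributive poset, or
\item any iteration $\Add(\kappa,\theta)*\dot\R$ in which $\dot\R$ names a ${<}\kappa$-closed ${\leq}\kappa$-distributive poset.
\end{enumerate}
\end{main}

\noindent We allow $\theta=0$, so that (1) and the trivial forcing are special cases of (2).

The proof in~\cite{CG}, which is the only earlier one we know, has four main components. It shows that the ranges of the embeddings witnessing remarkability form a stationary set, and it uses this to construct a remarkable Laver function. It then passes to a characterization of remarkability by pairs of embeddings of countable models, both of which must be lifted, and it lifts through the Cohen forcing by surgery.

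We use none of the four. At a stage $\gamma$, our preparation forces with a poset of least rank that destroys the remarkability of $\gamma$. If the preparation fails for $\kappa$, this reflects to the critical point $\gamma$ of an embedding, so that stage $\gamma$ does use such a poset. Lifting the embedding then shows that the poset did not do what it was chosen to do. It never matters which poset was chosen, so nothing has to be anticipated. For the Cohen forcing, we construct the required generic filter directly, in $\omega$ steps.

Several of the ideas have earlier sources. Apter and Hamkins obtained indestructibility by iterating attempts at destruction~\cite{AH}. Apter used minimal counterexamples in place of Laver functions~\cite{Apter}, and Holy combined this with Magidor's characterization of supercompactness to force the Proper Forcing Axiom~\cite{Holy}. Lemma~\ref{le:cohen} rests on the covering observation that also underlies surgery (compare~\cite{CG} and~\cite{CodyCox}), and it uses partial master conditions in the spirit of Magidor~\cite{Magidor79}. Our last step is the absoluteness argument by which Gitman and Schindler showed that virtually strong cardinals are remarkable (see~\cite{GS} and~\cite[Section~3]{DGN}); a form of it appears in~\cite{CG} as well. Lemma~\ref{le:absolute}, Proposition~\ref{prop:factor} and Lemma~\ref{le:distributive} are versions of standard tools that are also used in~\cite{CG}. We prove all three, and quote only textbook facts about forcing.

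Remarkable cardinals were isolated by Schindler as the exact consistency strength of the absoluteness of the theory of $L(\R)$ under proper forcing~\cite{Schindler00}. As in~\cite{CG}, we use his later definition~\cite{Schindler14}, a generic version of Magidor's characterization of supercompactness~\cite{Magidor71}.

\begin{definition}\label{def:remarkable}
Let $\kappa<\lambda$ be cardinals with $\lambda$ regular. We call $\kappa$ \emph{$\lambda$-remarkable} if $\Coll(\omega,{<}\kappa)$ forces that, for some $V$-regular $\overline\lambda<\kappa$, there is an elementary embedding $H_{\overline\lambda}^V\to H_\lambda^V$ sending its critical point to $\kappa$. We call $\kappa$ \emph{remarkable} if it is $\lambda$-remarkable for every regular $\lambda>\kappa$.
\end{definition}

Section~\ref{sec:prelim} collects the facts about embeddings that we need. The preparation is defined in Section~\ref{sec:prep}, and the Main Theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:questions} comments on the questions raised in~\cite{CG}.

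\section{Preliminaries}\label{sec:prelim}

Without a superscript, $H_\lambda$ and $V_\alpha$ are those of the ground model $V$. The theory $\ZFC^-$ is $\ZFC$ without power set, formulated with collection and the well-ordering principle. An \emph{embedding} is an elementary embedding between transitive models of $\ZFC^-$, possibly existing only in a forcing extension of $V$. We extend embeddings by Silver's criterion~\cite[Proposition~9.1]{Cummings}.

\begin{theorem}[Lifting Criterion]
Let $j:M\to N$ be an embedding, let $G\subseteq\p$ be $M$-generic, and let $G'\subseteq j(\p)$ be $N$-generic. If $j[G]\subseteq G'$, then $\tau_G\mapsto j(\tau)_{G'}$ is an embedding $M[G]\to N[G']$ that extends $j$ and sends $G$ to $G'$.
\end{theorem}

Call an embedding $j:M\to N$ with critical point $\gamma$ \emph{narrow} if every element of $N$ belongs to $j(x)$ for some $x\in M$ of size at most $\gamma$ in $M$. (In the terminology of~\cite{Cummings}, $j$ has width at most $\gamma$.) A lift of a narrow embedding is narrow, because $\sigma\in j(x)$ implies $\sigma_{G'}\in j(\{\tau_G\mid\tau\in x\text{ is a name}\})$.

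Let $i:H_{\overline\delta}\to H_\delta$ be an embedding witnessing that $\kappa$ is $\delta$-remarkable, and let $\gamma$ be its critical point. The two models have the same subsets of $\gamma$ as $V$, so the usual arguments about critical points apply: $\gamma$ is inaccessible in $V$, $i$ fixes $V_\gamma$ pointwise, and $\gamma\in i(C)$ for each club $C\subseteq\gamma$ in $V$. Hence $\gamma$ is Mahlo in $V$, and by elementarity so is $\kappa$. We can make $i$ narrow by shrinking its target.

\begin{proposition}\label{prop:factor}
Given $i:H_{\overline\delta}\to H_\delta$ as above, there is a narrow embedding $j:H_{\overline\delta}\to N$ such that
\begin{enumerate}
\item $N$ is the transitive collapse of an elementary substructure of $H_\delta$,
\item $j$ agrees with $i$ on $V_{\gamma+1}$,
\item $V_\kappa\subseteq N$, and every subset of $V_\kappa$ in $N$ belongs to $V$.
\end{enumerate}
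\end{proposition}

\begin{proof}
Let $M=H_{\overline\delta}$ and $X=\bigcup\{i(x)\mid x\in M,\ |x|^M\leq\gamma\}$. Then $\ran(i)\subseteq X$ and $V_\kappa=i(V_\gamma)\subseteq X$. To see that $X\prec H_\delta$, suppose that $H_\delta\models\exists v\,\varphi(v,\vec a)$ with $\vec a$ from $X$. A single $i(x)$ with $|x|^M\leq\gamma$ contains all of $\vec a$. In $V$, choose $y\subseteq M$ of size at most $\gamma$ containing a witness for each tuple $\vec b$ from $x$ such that $M\models\exists v\,\varphi(v,\vec b)$. Then $y\in M$, and $i(y)\subseteq X$ contains a witness for $\vec a$.

Let $\pi:X\to N$ be the transitive collapse. Then $j=\pi\circ i$ is narrow by the definition of $X$. Since $V_\kappa\cup\{V_\kappa\}\subseteq X$, the map $\pi$ fixes every subset of $V_\kappa$ in $X$, and these are all the subsets of $V_\kappa$ in $N$. This gives (2) and (3).
\end{proof}

The following well-known lemma lets a model recover an embedding that was built outside it.

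\begin{lemma}[Absoluteness Lemma]\label{le:absolute}
Let $e:A\to B$ be an embedding with critical point $\gamma$. If $W$ is a transitive model of $\ZFC^-$ with $A,B\in W$ and $A$ countable in $W$, then $W$ contains an embedding $A\to B$ that has critical point $\gamma$ and sends $\gamma$ to $e(\gamma)$.
\end{lemma}

\begin{proof}
In $W$, enumerate $A$ as $\la a_n\mid n<\omega\ra$ and form the tree of all maps $\{a_k\mid k<n\}\to B$ that preserve all formulas, fix the ordinals below $\gamma$ in their domain, and send $\gamma$ to $e(\gamma)$ if defined there. The restrictions of $e$ form an infinite branch, so the tree has no rank function in $W$. It therefore has an infinite branch in $W$, whose union is as required.
\end{proof}

\section{An iteration of counterexamples}\label{sec:prep}

\begin{definition}\label{def:counter}
Suppose that a poset $\p$ forces $\gamma$ to be regular. A \emph{counterexample} for $(\gamma,\p)$ is a triple $\la\theta,\dot\R,\lambda\ra$, where $\theta$ and $\lambda>\gamma$ are ordinals, such that
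\begin{enumerate}
\item $\p*\Add(\gamma,\theta)$ forces that $\dot\R$ is a ${<}\gamma$-closed ${\leq}\gamma$-distributive poset,
\item some condition in $\p*\Add(\gamma,\theta)*\dot\R$ forces that $\lambda$ is regular and $\gamma$ is not $\lambda$-remarkable.
\end{enumerate}
\end{definition}

If $\p$ keeps $\kappa$ regular and $(\kappa,\p)$ has no counterexample, then every extension by $\p$ satisfies the conclusion of the Main Theorem. Indeed, given a condition forcing a failure, we can strengthen it to decide $\theta$ and $\lambda$, and then mix $\dot\R$ with a name for the trivial poset to obtain (1).

Being a counterexample is a local property.

\begin{lemma}\label{le:local}
Let $\beta$ be a fixed point of the $\beth$-function and let $H=H_{\beta^+}$.
\begin{enumerate}
\item If $K$ is $V$-generic for a poset in $V_\beta$ and $\gamma<\lambda<\beta$, then $H[K]=H_{\beta^+}^{V[K]}$, and this model agrees with $V[K]$ on whether $\lambda$ is regular and on whether $\gamma$ is $\lambda$-remarkable.
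\item For $\gamma,\p\in V_\beta$, the models $H$ and $V$ agree on which triples in $V_\beta$ are counterexamples for $(\gamma,\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the forcing is small, $\beta$ remains a $\beth$-fixed point and $H[K]=H_{\beta^+}^{V[K]}$. So $V_\beta^{V[K]}\in H[K]$, and $H[K]$ is correct about $H_\lambda^{V[K]}$, about regularity below $\beta$, and about the closure and distributivity of posets of rank below $\beta$. Likewise, if $C\subseteq\Coll(\omega,{<}\gamma)$ is $V[K]$-generic, then $H[K][C]$ contains every map in $V[K][C]$ between sets of rank below $\beta$. At each step the small model and the large one have the same generic filters, so they also agree on what is forced about these matters.
\end{proof}

Now let $\kappa$ be remarkable. Our iterations have Easton support, that is, direct limits at inaccessible stages and inverse limits at other limit stages. We identify a condition with its restriction to its support.

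\begin{definition}\label{def:prep}
A \emph{preparation} is a partial function $c$ from $\kappa$ to $V_\kappa$ that is built, along with an iteration $\la\p_\gamma\mid\gamma\leq\kappa\ra$, by the following recursion. We put $\gamma$ into $\dom(c)$ exactly when
\begin{enumerate}
\item $\gamma$ is Mahlo and $c\restrict\gamma\subseteq V_\gamma$, and
\item $(\gamma,\p_\gamma)$ has a counterexample in $V_\kappa$.
\end{enumerate}
In that case $c(\gamma)=\la\theta,\dot\R,\lambda\ra$ is any such counterexample of least rank, and stage $\gamma$ forces with $\Add(\gamma,\theta)*\dot\R$. All other stages are trivial.
\end{definition}

Preparations exist by the axiom of choice, and $c$ determines its iteration. We need two instances of the standard chain condition and closure theorems for Easton support iterations~\cite[Section~7]{Cummings}.
\begin{itemize}
\item[(E1)] If $\gamma\leq\kappa$ is Mahlo and $c\restrict\gamma\subseteq V_\gamma$, then $\p_\gamma\subseteq V_\gamma$ and $\p_\gamma$ has the $\gamma$-cc. So it forces that $\gamma$ is regular and $\gamma^{<\gamma}=\gamma$.
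\item[(E2)] If $c(\gamma)=\la\theta,\dot\R,\lambda\ra$, then the part of $\p_\kappa$ after $\p_{\gamma+1}$ adds no subsets of $\lambda$.
\end{itemize}
For (E2), let $\mu$ be the next element of $\dom(c)$; if there is none, the rest of the iteration is trivial. Clause (1) at $\mu$ gives $\lambda,\p_{\gamma+1}\in V_\mu$. The remaining nontrivial stages start at $\mu$ and are all ${<}\mu$-closed, so the rest of the iteration is forced to be ${<}\mu$-closed.

\section{Indestructible remarkable cardinals}\label{sec:main}

We first lift narrow embeddings through each of the two factors of a counterexample, and then prove the Main Theorem.

\subsection{Lifting through $\Add(\gamma,\theta)$}

\begin{lemma}\label{le:cohen}
Let $j:M\to N$ be a narrow embedding with critical point $\gamma$, where $N$ is countable and $M\models\gamma^{<\gamma}=\gamma$. Let $g$ be $M$-generic for $\A=\Add(\gamma,\theta)^M\in M$, and suppose that $M[g]\subseteq N$. Then $j$ lifts to $M[g]$.
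\end{lemma}

\begin{proof}
Let $F=\bigcup g:\gamma\times\theta\to2$. Call $p\in j(\A)$ \emph{faithful} if $p(j(s))=F(s)$ whenever $j(s)\in\dom(p)$. We claim that a faithful $p$ has a faithful extension in any given dense set $D\in N$.

Choose $x\in M$ of size at most $\gamma$ with $p,D\in j(x)$. In $M$, there is a set $I\subseteq\gamma\times\theta$ of size at most $\gamma$ such that
\begin{enumerate}
\item every condition in $x$ has domain contained in $I$,
\item for every dense $E\subseteq\A$ in $x$, every condition with domain contained in $I$ has an extension in $E$ with domain contained in $I$.
\end{enumerate}
To obtain $I$, start with the union of the domains in (1) and close off in $\gamma$ steps. Each step has at most $\gamma^{<\gamma}=\gamma$ conditions to treat, and every condition with domain contained in $I$ is treated at some step because $\gamma$ is regular.

Let $e\in M$ enumerate $I$ in length $\mu\leq\gamma$. The function
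\[
m=\{\la j(s),F(s)\ra\mid s\in I\}=\{\la j(e)(\xi),F(e(\xi))\ra\mid\xi<\mu\}
\]
belongs to $N$, since $e$, $j(e)$ and $F$ do, and it has size less than $j(\gamma)$ there. As $p$ is faithful, $p\cup m$ is a condition. By elementarity and (1), its domain is contained in $j(I)$. By elementarity and (2), it has an extension $q\in D$ with domain contained in $j(I)$. If $j(s)\in\dom(q)$, then $s\in I$, and so $q(j(s))=m(j(s))=F(s)$. This proves the claim.

Since $N$ is countable, the claim gives a descending $\omega$-sequence of faithful conditions, starting with $\emptyset$, that generates an $N$-generic filter $g'$. The function $\bigcup g'$ is total, so it takes the value $F(s)$ at every $j(s)$. Each $r\in g$ has size less than $\gamma$, and therefore $j(r)=j[r]\subseteq\bigcup g'$, which means that $j(r)\in g'$. The Lifting Criterion now applies.
\end{proof}

\subsection{Lifting through ${\leq}\gamma$-distributive forcing}

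\begin{lemma}\label{le:distributive}
Let $j:M\to N$ be a narrow embedding with critical point $\gamma$, and let $h$ be $M$-generic for a poset $\R$ that is ${\leq}\gamma$-distributive in $M$. Then $j$ lifts to $M[h]$.
\end{lemma}

\begin{proof}
It suffices to see that the filter generated by $j[h]$ is $N$-generic. Let $D\in N$ be dense open in $j(\R)$, and choose $x\in M$ of size at most $\gamma$ with $D\in j(x)$. The intersection $E$ of the dense open subsets of $\R$ that belong to $x$ is dense, so there is $r\in h\cap E$. Then $j(r)\in j(E)\subseteq D$.
\end{proof}

\subsection{Main Theorem}

By (E1) and the remark after Definition~\ref{def:counter}, the Main Theorem follows from the next statement.

\begin{theorem}
If $\kappa$ is remarkable, then there is a preparation for which $(\kappa,\p_\kappa)$ has no counterexample.
\end{theorem}

\begin{proof}
Suppose not. The preparations form a set, so there is a $\beth$-fixed point $\beta>\kappa$ such that, for every preparation, $(\kappa,\p_\kappa)$ has a counterexample in $V_\beta$. Force with $\Coll(\omega,{<}\kappa)$ to obtain an embedding
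\[
i:M=H_{\overline\delta}\to H_{\beta^+}
\]
with $\overline\delta<\kappa$ regular in $V$, critical point $\gamma$, and $i(\gamma)=\kappa$. We work in a further extension in which $H_{\beta^+}$ is countable. By elementarity, $M$ has a largest cardinal $\overline\beta$, and $i(\overline\beta)=\beta$. Since $M$ contains all subsets in $V$ of its elements, $\overline\beta$ is a $\beth$-fixed point of $V$ and $\overline\delta=\overline\beta^+$. So Lemma~\ref{le:local} applies to both $M$ and $H_{\beta^+}$.

\smallskip
\emph{Step 1: The failure reflects to stage $\gamma$.}
By Lemma~\ref{le:local}, being a preparation is definable in $H_{\beta^+}$ from $\kappa$, so some preparation $c$ lies in $\ran(i)$. Because $i$ fixes $V_\gamma$ pointwise, the preimage of $c$ is $c\restrict\gamma$. Thus $c\restrict\gamma\subseteq V_\gamma$, and the iteration determined by $c$ satisfies $i(\p_\gamma)=\p_\kappa$. By elementarity and Lemma~\ref{le:local}, $(\gamma,\p_\gamma)$ has a counterexample in $V_{\overline\beta}$. Since $\gamma$ is Mahlo, it follows that $\gamma\in\dom(c)$, and by minimality of rank
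\[
c(\gamma)=\la\theta,\dot\R,\lambda\ra\in V_{\overline\beta}.
\]
Choose a $V$-generic $G\subseteq\p_\kappa$ whose initial segment $G_{\gamma+1}=G_\gamma*g*h$ contains a condition as in Definition~\ref{def:counter}(2), and let $M^*=M[G_\gamma][g][h]$. By Lemma~\ref{le:local},
\begin{equation}\tag{$*$}
M^*\models\text{$\lambda$ is regular and $\gamma$ is not $\lambda$-remarkable.}
\end{equation}

\smallskip
\emph{Step 2: The embedding lifts to $M^*$.}
Let $j:M\to N$ be the narrow embedding given by Proposition~\ref{prop:factor}. Then $N$ is countable, $j(\gamma)=\kappa$, and $j(\p_\gamma)=\p_\kappa\subseteq V_\kappa$. The filter $G$ is $N$-generic because all subsets of $\p_\kappa$ in $N$ lie in $V$. Since $j[G_\gamma]=G_\gamma\subseteq G$, we can lift $j$ to $M[G_\gamma]\to N[G]$. We have $M\subseteq V_\kappa\subseteq N$, and so $M^*\subseteq N[G]$. Also $M[G_\gamma]\models\gamma^{<\gamma}=\gamma$ by (E1). As lifts stay narrow, Lemma~\ref{le:cohen} followed by Lemma~\ref{le:distributive} yields
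\[
j:M^*\to N^*=N[G][g'][h'].
\]

\smallskip
\emph{Step 3: The lift contradicts $(*)$.}
We first check that every $a\subseteq\lambda$ in $N^*$ belongs to $M^*$. By elementarity, $g'$ and $h'$ are generic for ${<}\kappa$-closed posets of $N[G]$ and $N[G][g']$ respectively, so $a\in N[G]$. A nice $\p_\kappa$-name for $a$ in $N$ is a subset of $V_\kappa$, so it lies in $V$, and $a\in V[G]$. By (E2), $a\in V[G_{\gamma+1}]$, and hence $a\in M^*$.

Thus $M^*\subseteq N^*$ have the same subsets of $\lambda$. It follows that $\lambda$ is regular in $N^*$ and that $H_\lambda^{N^*}=H_\lambda^{M^*}$. This set is an element of $M^*$, whose ordinals are below $\kappa$, so it has size less than $\kappa$ in $N^*$. Now $j$ restricts to an embedding
\[
H_\lambda^{N^*}\to H_{j(\lambda)}^{N^*}
\]
that sends its critical point $\gamma$ to $\kappa$. In every $\Coll(\omega,{<}\kappa)$-extension of the countable model $N^*$, the domain of this map is countable, so by Lemma~\ref{le:absolute} the extension contains an embedding of the same kind. Therefore $N^*$ satisfies that $\kappa$ is $j(\lambda)$-remarkable. By elementarity, $M^*$ satisfies that $\gamma$ is $\lambda$-remarkable, contrary to $(*)$.
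\end{proof}

\section{Questions}\label{sec:questions}

Cheng and Gitman ask about two larger classes of posets. One is the class of ${<}\kappa$-closed posets that preserve $\kappa^+$, and here known facts combine to give a negative answer. For inaccessible $\kappa$, there is a ${<}\kappa$-closed $\kappa^+$-cc poset adding a tree of height $\kappa$ with at least $\kappa^+$ cofinal branches whose $\alpha$th level has size at most $|\alpha|+\omega$. No ineffable cardinal carries such a tree (see~\cite[Section~6]{Cummings} for both facts). Since remarkable cardinals are ineffable (see~\cite{DGN}), this poset always destroys remarkability.

Our argument does not reach their other class. Lemma~\ref{le:distributive} needs distributivity, which already fails for Prikry forcing at a measurable cardinal above $\kappa$.

\begin{question}[Cheng and Gitman]
Is there a version of the Main Theorem for the posets considered by Gitik and Shelah, namely those that are weakly ${\leq}\kappa$-closed and have the Prikry property?
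\end{question}

\end{document}
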